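\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}

\title{A short proof for two families of bivariate APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the biprojective family F1 of Calderini, Li and Villa is APN, for all the parameters of their theorem. The two components of such a function are $\det(u,Tu)$ and $\det(u,T^2u)$ for a single semilinear map $T$. Cramer's rule then gives an identity from which the APN property can be read off, with no case distinction and no elimination. The same identity also settles their second family, F2, whose original proof relies on a resultant found by computer.
\end{abstract}

\section{Introduction}

A function $F:\F_2^n\to\F_2^n$ is called almost perfect nonlinear (APN) when the equation $F(v+u)+F(v)=b$ has at most two solutions $v$ for every $u\ne0$ and every $b$. As S-boxes, these functions give the best possible protection against differential cryptanalysis \cite{BS,Nyb}. Few infinite families are known, and the proofs of their APN property are often long calculations.

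For $n=2m$, G\"olo\u{g}lu \cite{Gol} constructed APN functions from pairs of biprojective polynomials. Li, Zhou, Li and Qu \cite{LZLQ} found a further family by adding quadratic terms to one of them. These constructions need $3\nmid m$. Calderini, Li and Villa \cite{CLV} removed this restriction by introducing a parameter $\alpha$, and so obtained the families F1 and F2.

The proof for F1 in \cite{CLV} distinguishes three types of direction $u$. In the generic one, it changes variables, eliminates an unknown and simplifies the result by three polynomial identities. It then recognises a fractional linear transform of $X^{q+1}+X+\alpha$, to which a lemma on projective polynomials applies. The proof for F2 uses a resultant computed with MAGMA and a criterion for the roots of cubics. K\"olsch \cite{Kol} later showed that the choice of $\alpha$ does not matter up to equivalence. This reduces F1 to G\"olo\u{g}lu's theorem, but only when $3\nmid m$.

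Recently, Shi, Qu and Li \cite{SQL} wrote biprojective polynomials as determinants, and turned the derivative equations of some related functions into trace conditions on a $2\times2$ matrix. Calderini \cite{Cal} extended their method to arbitrary $\alpha$ and applied it, in particular, to a switching neighbour of F2. These two papers are the closest to the present one. The determinantal form of the first component, and the semilinear map $T$ below, already occur in them; for the link between semilinear maps and projective polynomials see also \cite{Kol2}. A more precise comparison is given in Section~\ref{sec:end}.

In this note we derive the APN property of both families from one identity (Lemma~\ref{lm:key}). Let $f$ be the first component of a function in F1; by hypothesis it vanishes only at the origin. If $v$ lies in the kernel of the derivative in direction $u$, the identity forces one of $f(u)$, $f(v)$, $f(u+v)$ to be zero, and this is the APN property. The proofs use no result from the literature.

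\section{Preliminaries}

Let $k,m>0$, $K=\F_{2^m}$ and $q=2^k$. For a function $F$ on $K^2$ with $F(0)=0$, put
\[
B_F(u,v)=F(u+v)+F(u)+F(v).
\]
For all the functions below, $B_F$ is additive in $v$. The solutions of $F(v+u)+F(v)=b$, if there are any, then form a coset of the kernel of $B_F(u,\cdot)$. So $F$ is APN as soon as
\begin{equation}\label{eq:apn}
B_F(u,v)=0,\quad u\ne0,\quad v\ne0\qquad\Longrightarrow\qquad u=v .
\end{equation}

For $u=(x,y)$ and $v=(x',y')$, let $[u,v]=xy'+x'y$ be their determinant. This form is bilinear and, in characteristic two, symmetric. Cramer's rule reads
\begin{equation}\label{eq:cramer}
[u,v]\,w=[v,w]\,u+[u,w]\,v .
\end{equation}
It holds for all $u,v,w\in K^2$, independent or not: each coordinate of \eqref{eq:cramer} is the expansion of a $3\times3$ determinant with two equal rows.

For context, we recall the two results that \cite{CLV} generalises. They are the cases $\alpha=1$ of Theorems~\ref{th:F1} and~\ref{th:F2}, and we do not use them.

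\begin{theorem}[\cite{Gol}]
For $\gcd(3k,m)=1$, the map $(x^{q+1}+xy^q+y^{q+1},\,x^{q^2+1}+x^{q^2}y+y^{q^2+1})$ is APN on $K^2$.
\end{theorem}

\begin{theorem}[\cite{LZLQ}]
For $3\nmid m$, the map $(x^3+xy+xy^2+y^3,\,x^5+xy+x^2y^2+x^4y+y^5)$ is APN on $K^2$.
\end{theorem}

\section{The biprojective family over $\F_{2^{2m}}$}

Fix $\alpha\in K$ and set
\begin{align*}
f(x,y)&=x^{q+1}+xy^q+\alpha y^{q+1},\\
g(x,y)&=x^{q^2+1}+\alpha x^{q^2}y+(1+\alpha)^qxy^{q^2}+\alpha y^{q^2+1}.
\end{align*}
The map $T(x,y)=(\alpha y^q,\ x^q+y^q)$ is additive and satisfies $T(cu)=c^q\,Tu$ for $c\in K$. Its square is
\[
T^2(x,y)=\bigl(\alpha x^{q^2}+\alpha y^{q^2},\ x^{q^2}+(1+\alpha)^qy^{q^2}\bigr).
\]
Hence $f(u)=[u,Tu]$ and $g(u)=[u,T^2u]$, so that
\[
B_f(u,v)=[u,Tv]+[v,Tu],\qquad B_g(u,v)=[u,T^2v]+[v,T^2u].
\]

\begin{lemma}\label{lm:key}
For all $u,v\in K^2$,
\begin{equation}\label{eq:key}
[u,v]^q\,B_g(u,v)=[u,Tv]^{q+1}+[v,Tu]^{q+1}+f(u)^qf(v)+f(u)f(v)^q .
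\end{equation}
\end{lemma}

\begin{proof}
With $w=Tu$, Eq.~\eqref{eq:cramer} becomes
\begin{equation}\label{eq:Tu}
[u,v]\,Tu=[v,Tu]\,u+f(u)\,v .
\end{equation}
Applying $T$ gives $[u,v]^q\,T^2u=[v,Tu]^q\,Tu+f(u)^q\,Tv$. Taking the determinant with $v$, we get
\[
[u,v]^q\,[v,T^2u]=[v,Tu]^{q+1}+f(u)^qf(v).
\]
Now exchange $u$ and $v$, and add the two equations.
\end{proof}

The main theorem follows at once.

\begin{theorem}[Family F1, {\cite[Theorem 3]{CLV}}]\label{th:F1}
Suppose that $\gcd(k,m)=1$ and that $X^{q+1}+X+\alpha$ has no root in $K$. Then $F=(f,g)$ is APN on $K^2$.
\end{theorem}

\begin{proof}
Since $f(x,0)=x^{q+1}$ and $f(ty,y)=y^{q+1}(t^{q+1}+t+\alpha)$, the function $f$ vanishes only at $0$.

Let $u,v\ne0$ satisfy $B_f(u,v)=B_g(u,v)=0$. The first equation says that $[u,Tv]=[v,Tu]$, so \eqref{eq:key} reduces to
\[
f(u)^qf(v)=f(u)f(v)^q .
\]
Thus $f(u)/f(v)$ is a nonzero element of $K\cap\F_q=\F_2$, that is, $f(u)=f(v)$. Then $f(u+v)=f(u)+f(v)+B_f(u,v)=0$, and so $u=v$. This proves \eqref{eq:apn}.
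\end{proof}

\section{The family obtained by Dillon's method}

In this section $q=2$. The right-hand side of \eqref{eq:key} can then be rewritten so that the product $f(u)f(v)f(u+v)$ appears.

\begin{lemma}\label{lm:cubic}
Let $q=2$ and $u,v\in K^2$. Put $d=[u,v]$ and $b=B_f(u,v)$. Then
\[
f(u)f(v)f(u+v)=d^2B_g(u,v)+b^3+\alpha d^3b .
\]
\end{lemma}

\begin{proof}
Let $r=[u,Tv]$ and $s=[v,Tu]$, so that $r+s=b$. The definition of $T$ gives $[Tu,Tv]=\alpha d^2$. Taking the determinant of \eqref{eq:Tu} with $Tv$, we therefore find $\alpha d^3=rs+f(u)f(v)$. Hence
\[
r^3+s^3=b^3+rsb=b^3+\alpha d^3b+f(u)f(v)\,b .
\]
Substitute this in \eqref{eq:key} and use $f(u)+f(v)+b=f(u+v)$.
\end{proof}

\begin{theorem}[Family F2, {\cite[Theorem 4]{CLV}}]\label{th:F2}
Suppose that $X^3+X+\alpha$ has no root in $K$. Then
\[
G(x,y)=\bigl(x^3+xy+xy^2+\alpha y^3,\ x^5+xy+\alpha x^2y^2+\alpha x^4y+(1+\alpha)^2xy^4+\alpha y^5\bigr)
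\]
is APN on $K^2$.
\end{theorem}

\begin{proof}
We have $G=(f+xy,\ g+xy+\alpha x^2y^2)$, and the polarisation of $xy$ is $d=[u,v]$. So $B_G(u,v)=0$ means that $B_f(u,v)=d$ and $B_g(u,v)=d+\alpha d^2$. Lemma~\ref{lm:cubic} then gives
\[
f(u)f(v)f(u+v)=d^2(d+\alpha d^2)+d^3+\alpha d^4=0 .
\]
As before, $f$ vanishes only at $0$. Hence one of $u$, $v$, $u+v$ is zero, which proves \eqref{eq:apn}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have obtained both families of \cite{CLV} from Cramer's rule and the fact that $f$ has no nontrivial zero.

Let us compare this with the matrix method of \cite{SQL,Cal}, keeping the notation $d=[u,v]$. When $d\ne0$, Eq.~\eqref{eq:Tu} and its counterpart for $Tv$ show that the matrix of $T$ in the basis $u,v$ is
\[
S=\frac1d\begin{pmatrix}[v,Tu]&f(v)\\ f(u)&[u,Tv]\end{pmatrix}.
\]
Write $S^{(q)}$ for its entrywise $q$-th power. The derivative equations of F1 become $\operatorname{tr}S=\operatorname{tr}(SS^{(q)})=0$. This system occurs, for different functions and with $\det S=1$, as one case of the main lemma of \cite{SQL}. There it is excluded by showing that two nilpotent matrices have the same kernel, which yields an invariant line; the directions with $d=0$ are treated separately. Lemma~\ref{lm:key} is the expansion of $\operatorname{tr}(SS^{(q)})$ with denominators cleared. The gain comes from recognising the off-diagonal entries of $S$ as values of $f$: no analysis of the matrix is left to do, and $d=0$ is no longer a special case.

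The derivative equations of F2 are a subcase of those of the switched family in \cite[Theorem D]{Cal}. We have not been able to consult the proof of that theorem, nor the related paper \cite{IK}, so the computation in Lemma~\ref{lm:cubic} may have a counterpart there.

The argument also explains the two hypotheses of Theorem~\ref{th:F1}. If $X^{q+1}+X+\alpha$ has a root in $K$, then $[u,Tu]=0$ for some $u\ne0$, so $T$ maps the line $Ku$ into itself. Then $B_f(u,v)$, $B_g(u,v)$ and $[u,v]$ vanish for all $v\in Ku$. Hence, for $m\ge2$, the condition on $\alpha$ is necessary in both Theorem~\ref{th:F1} and Theorem~\ref{th:F2}.

If instead we keep the condition on $\alpha$ and let $e=\gcd(k,m)$ be arbitrary, then $T$ is $\F_{2^e}$-linear. For $u\ne0$ and $B_F(u,v)=0$, the proof of Theorem~\ref{th:F1} gives $f(v)/f(u)\in\F_{2^e}$, say $f(v)=c^2f(u)$ with $c\in\F_{2^e}$. Thus
\[
f(v+cu)=f(v)+c^2f(u)+c\,B_f(u,v)=0,
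\]
and $v=cu$. Conversely, $B_F(u,cu)=c\,B_F(u,u)=0$ for every $c\in\F_{2^e}$. So the kernel of $B_F(u,\cdot)$ is $\F_{2^e}u$, and $F$ has differential uniformity exactly $2^e$.

\end{document}
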